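\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=24mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Np}{N_{\rm p}}
\newcommand{\Ue}{U_{\rm eff}}
\newcommand{\n}{\mathsf n}
\newcommand{\m}{\mathsf m}
\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbb R}

\title{\bf A short proof of the ground state theorem\\ for Kondo lattices coupled to phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Miyao and Tominaga gives the uniqueness, the signs of the spin correlations and the total spin of the ground state of the half-filled Kondo lattice model coupled to phonons, when the effective Coulomb matrix is positive semi-definite. We give a short, self-contained proof. Uniqueness comes from the second derivative test, and the spin from the overlap with one explicit vector. The original proof uses, without stating it, that every conduction site is coupled to a localized spin. We show that this hypothesis cannot be omitted, but that it can be weakened.
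\end{abstract}

\section{Introduction}

\subsection{Background}

In the Kondo lattice model (KLM), itinerant electrons are coupled by exchange to an array of localized spins. Its rigorous theory at half-filling rests on Lieb's spin reflection positivity \cite{Lieb}. Yanagisawa and Shimoi \cite{YS} and Shen \cite{Shen} used this method for the KLM with a Coulomb repulsion, and Tsunetsugu \cite{Ts} showed that the repulsion is not needed.

Phonons were brought into the method by Freericks and Lieb \cite{FL}, who viewed a state as a matrix-valued function of the phonon coordinates. Their results do not cover repulsive interactions. Miyao \cite{M17,M18} treated the repulsive Holstein--Hubbard model when the effective Coulomb matrix $\Ue$ is positive definite. For the KLM with phonons, Miyao and Tominaga \cite{MT} reached the semi-definite case. They prove that the heat semigroup improves positivity, by means of order preserving operator inequalities, Duhamel expansions and Feynman--Kac estimates. They then obtain the spin from Lieb's theorem through a chain of auxiliary Hamiltonians. The later operator algebraic treatment \cite{M21}, and the work \cite{MT2} on the periodic Anderson model, also go through the ergodicity of the semigroup.

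The purpose of this paper is to prove the theorem of \cite{MT} directly from the eigenvalue equation, in the spirit of \cite{Lieb,FL}. The main observation concerns a ground state given by positive semi-definite matrices $W(q)$. At every phonon coordinate $q$, the exchange term forces $\ker W(q)$ to be spanned by occupation number vectors. Only finitely many fixed vectors then have to be tested, and the phonon dependence of the hopping causes no difficulty.

\subsection{Main results}

Let $\Lambda\neq\varnothing$ and $\Omega$ be finite sets, carrying the conduction electrons and the localized electrons respectively. Put $\Xi=\Lambda\sqcup\Omega$ and $N=|\Xi|$. The letters $x,y$ run over $\Lambda$, the letters $u,v$ over $\Omega$, and $z,w$ over $\Xi$. For $\sigma=\up,\down$, let $c_{z\sigma}$ be fermionic annihilation operators, and set
\[
n_{z\sigma}=c_{z\sigma}^*c_{z\sigma},\quad n_z=n_{z\up}+n_{z\down},\quad
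s_z^+=(s_z^-)^*=c_{z\up}^*c_{z\down},\quad s_z^{(3)}=\tfrac12(n_{z\up}-n_{z\down}).
\]
We write $\bs s_z\cdot\bs s_w=\frac12(s_z^+s_w^-+s_z^-s_w^+)+s_z^{(3)}s_w^{(3)}$ and $\bs S_{\rm tot}^2=\sum_{z,w}\bs s_z\cdot\bs s_w$. An eigenvector of $\bs S_{\rm tot}^2$ with eigenvalue $S(S+1)$ has \emph{total spin} $S$. Let $b_x$ be the bosonic annihilation operators on $L^2(\R^\Lambda)$, and let $\Np=\sum_xb_x^*b_x$. The Hamiltonian is
\begin{align}
H={}&-\sum_{x,y,\sigma}t_{xy}c_{x\sigma}^*c_{y\sigma}+\sum_{x,u}J_{xu}\,\bs s_x\cdot\bs s_u+\sum_{x,y}U_{xy}(n_x-1)(n_y-1)\nonumber\\
&+\sum_{x,y}g_{xy}n_x(b_y^*+b_y)+\omega_0\Np .\label{H}
\end{align}
Here $\omega_0>0$, the $J_{xu}$ are real, and $t,U,g$ are real symmetric matrices. We consider $H$ on $\mathcal H=\mathcal H_{\rm e}\otimes L^2(\R^\Lambda)$, where $\mathcal H_{\rm e}$ is the subspace of the fermionic Fock space on which
\[
\sum_zn_{z\up}=\sum_zn_{z\down}=N/2,\qquad n_u=1\quad(u\in\Omega).
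\]
By the Kato--Rellich theorem, $H$ is self-adjoint, with the same domain and cores as $\Np$.

The following hypotheses are numbered as in \cite{MT}.

\medskip\noindent{\bf Condition (C).}
\begin{description}
\item[(C.1)] The graph on $\Lambda$ with edges $\{x,y\}$, $t_{xy}\ne0$, is connected. There is a partition $\Lambda=\Lambda_1\sqcup\Lambda_2$ with $t_{xy}=0$ for $x,y\in\Lambda_j$, $j=1,2$.
\item[(C.2)] For each $u$, some $J_{xu}$ is nonzero, and all the nonzero $J_{xu}$ have the same sign $\kappa_u$.
\item[(C.3)] There is a partition $\Omega=\Omega_1\sqcup\Omega_2$ with $J_{xu}=0$ for $x\in\Lambda_j$, $u\in\Omega_j$, $j=1,2$.
\item[(C.4)] Both $|\Lambda|$ and $|\Omega|$ are even.
\item[(C.5)] All columns of $g$ have the same sum $\bar g$.
\end{description}
Let $\gamma_z=(-1)^j$ for $z\in\Lambda_j\cup\Omega_j$, and put $\varepsilon_x=\gamma_x$ and $\varepsilon_u=\gamma_u\kappa_u$. Then
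\begin{equation}\label{signs}
\varepsilon_x\varepsilon_yt_{xy}=-t_{xy},\qquad \varepsilon_x\varepsilon_uJ_{xu}=-|J_{xu}|.
\end{equation}
The effective Coulomb matrix and the set of uncoupled conduction sites are
\[
\Ue=U-\omega_0^{-1}g^2,\qquad \Lambda_0=\{x\in\Lambda\mid J_{xu}=0\text{ for all }u\},
\]
where $g^2$ is the matrix square.

\begin{thm}[Miyao--Tominaga]\label{Main}
Let {\bf (C)} hold, let $\Lambda_0=\varnothing$, and let $\Ue$ be positive semi-definite.
\begin{itemize}
\item[\rm(i)] $H$ has exactly one ground state $\psi$, up to a scalar factor.
\item[\rm(ii)] $\varepsilon_z\varepsilon_w\langle\psi,s_z^+s_w^-\psi\rangle>0$ for all $z,w\in\Xi$.
\item[\rm(iii)] The total spin of $\psi$ is $S=\frac12\big|\sum_z\varepsilon_z\big|$. In particular,
\[
S=\begin{cases}
\frac12\big||\Lambda_1|+|\Omega_1|-|\Lambda_2|-|\Omega_2|\big|&\text{if all }J_{xu}\ge0,\\[2pt]
\frac12\big||\Lambda_1|+|\Omega_2|-|\Lambda_2|-|\Omega_1|\big|&\text{if all }J_{xu}\le0.
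\end{cases}
\]
\end{itemize}
\end{thm}

This contains every conclusion of \cite[Theorem 1.2]{MT}. In addition, (ii) includes the correlations between $\Lambda$ and $\Omega$, and (iii) allows the sign $\kappa_u$ to vary with $u$.

\begin{rem}
The hypothesis $\Lambda_0=\varnothing$ is not printed in \cite[Theorem 1.2]{MT}, but the proof there depends on it. Indeed, \cite[Subsection 3.5]{MT} uses $\sum_{u\in F_x}|F_x|^{-1}=1$ for every $x$, where $F_x=\{u\mid J_{xu}\neq0\}$. If the hypothesis is simply left out, then (i) is false; see Example 2.
\end{rem}

The next theorem supplements Theorem \ref{Main} when there are uncoupled sites.

\begin{thm}\label{Ext}
Let {\bf (C)} hold, and let $\Ue$ be positive semi-definite.
\begin{itemize}
\item[\rm(a)] If the submatrix $(U_{xy})_{x,y\in\Lambda_0}$ of the bare Coulomb matrix is positive definite, then {\rm(i)--(iii)} hold.
\item[\rm(b)] With no further assumption, some ground state satisfies {\rm(iii)}, and satisfies {\rm(ii)} with $\ge$ in place of $>$.
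\end{itemize}
\end{thm}

Since $U\ge\Ue$, part (a) includes the positive definite case \cite[Theorem 1.3]{MT}.

\subsection{Examples}

\subsubsection*{Example 1}
Take $U_{xy}=U_0\delta_{xy}$ and $g_{xy}=g_0\delta_{xy}$ with $g_0^2\le\omega_0U_0$, and assume {\bf (C)}. In the standard KLM, $\Omega$ is a copy of $\Lambda$ and $J_{xu}=J\delta_{xu}$ with $J\ne0$. Theorem \ref{Main} gives $S=0$ for $J>0$ and $S=\big||\Lambda_1|-|\Lambda_2|\big|$ for $J<0$. If $U_0>0$, then Theorem \ref{Ext} (a) covers every arrangement of localized spins allowed by {\bf (C)}, including the critical coupling $g_0^2=\omega_0U_0$.

\subsubsection*{Example 2}
Let $\Lambda_1=\{0\}$, $\Lambda_2=\{1,2,3\}$, $\Omega_1=\{v\}$ and $\Omega_2=\{u\}$. Put $t_{0x}=t_{x0}=1$ for $x=1,2,3$ and $J_{0u}=J_{1v}=1$, and let all other entries of $t,J,U,g$ vanish. Then {\bf (C)} holds and $\Ue=0$, but $\Lambda_0=\{2,3\}$. We claim that the ground state is degenerate.

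The sites $2$ and $3$ enter $H$ only through $c_{2\sigma}+c_{3\sigma}$. Hence the projections $\nu_\sigma=\frac12(c_{2\sigma}-c_{3\sigma})^*(c_{2\sigma}-c_{3\sigma})$, which preserve $\mathcal H$, commute with $H$. A unique ground state would satisfy $\nu_\sigma\psi=k_\sigma\psi$ with $k_\sigma\in\{0,1\}$. The spin flip $c_{z\up}\leftrightarrow c_{z\down}$ preserves $\mathcal H$ and $H$, so $k_\up=k_\down$. The unitary hole-particle transformation
\[
c_{z\up}\mapsto\gamma_zc_{z\down}^*,\qquad c_{z\down}\mapsto-\gamma_zc_{z\up}^*
\]
fixes the hopping term and all spin operators, and sends $n_z$ to $2-n_z$. So it also preserves $\mathcal H$ and $H$. It sends $\nu_\up$ to $1-\nu_\down$, whence $k_\up=1-k_\down$. This is a contradiction.

\subsection{Organization}

Section \ref{Rep} rewrites $H$ as an operator on matrix-valued functions. Section \ref{Uni} proves parts (i) and (ii) of Theorem \ref{Main}, and Section \ref{Spin} proves part (iii). Section \ref{Disc} compares the argument with earlier ones. Theorem \ref{Ext}, which is not needed for Theorem \ref{Main}, is proved in Appendix \ref{App}.

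\section{Matrix-valued wave functions}\label{Rep}

\subsection{Basic facts}

We use the representation $b_y=(p_y-iq_y)/\sqrt2$, where $p_y=-i\partial/\partial q_y$. It differs from the customary one by the unitary $e^{i\pi\Np/2}$, and $\Np=\frac12(-\Delta+|q|^2-|\Lambda|)$. Two textbook facts will be needed; see \cite{RS}.
\begin{description}
\item[(F.1)] The operator $\Np\ge0$ has compact resolvent, and the Schwartz space is a core for it. For $\beta>0$, the integral kernel of $e^{-\beta\Np}$ is strictly positive (Mehler's formula).
\item[(F.2)] If $f\in L^2_{\rm loc}$ and $\Delta f\in H^k_{\rm loc}$ with $k\ge0$, then $f\in H^{k+2}_{\rm loc}$. A function lying in every $H^k_{\rm loc}$ is smooth.
\end{description}

\subsection{Electron states as matrices}

We follow \cite{Lieb}. Let $\mathcal F=\bigwedge^{N/2}\ell^2(\Xi)$ be the space of $N/2$ spinless fermions, and denote their annihilation operators by $a_z$. It has the orthonormal basis $e_X=\prod_{z\in X}a_z^*|0\rangle$, where $X\subset\Xi$, $|X|=N/2$, and products follow a fixed order of $\Xi$. On $\mathcal F$ we have the real matrices
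\[
E_{zw}=a_z^*a_w=E_{wz}^*,\qquad \n_z=E_{zz},\qquad \m_z=\n_z-\tfrac12 .
\]

Put $d_z=\varepsilon_zc_{z\down}^*$. The operators $c_{z\up}$ and $d_z$ obey the canonical anticommutation relations, and they annihilate $|{\Downarrow}\rangle=\prod_zc_{z\down}^*|0\rangle$. The correspondence
\begin{equation}\label{iden}
\prod_{z\in X}c_{z\up}^*\prod_{w\in Y}d_w^*\,|{\Downarrow}\rangle\ \longleftrightarrow\ |e_X\rangle\langle e_Y|
\end{equation}
therefore identifies the states with $N/2$ electrons of each spin with the matrices $W$ on $\mathcal F$. It is unitary for the inner product $\Tr(W_1^*W_2)$. Under it, $c_{z\up}^*c_{w\up}$ acts as $W\mapsto E_{zw}W$, and $d_z^*d_w$ acts as $W\mapsto WE_{wz}$. Since $n_{z\down}=1-d_z^*d_z$ and $s_z^+=\varepsilon_zc_{z\up}^*d_z^*$, we obtain
\begin{align}
(n_z-1)W&=[\n_z,W],& s_z^{(3)}W&=\tfrac12(\m_zW+W\m_z),\label{dict1}\\
s_z^+s_w^-W&=\varepsilon_z\varepsilon_wE_{zw}WE_{wz},& c_{z\down}^*c_{w\down}W&=-\varepsilon_z\varepsilon_wWE_{zw}\quad(z\ne w).\label{dict2}
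\end{align}
The first formula in \eqref{dict2} also holds for $z=w$. By \eqref{dict1}, $\mathcal H_{\rm e}$ becomes the $*$-algebra
\[
\mathcal M=\{W\mid[\n_u,W]=0\text{ for all }u\in\Omega\},
\]
and $\mathcal H=L^2(\R^\Lambda;\mathcal M)$. We call $W\in\mathcal H$ \emph{Hermitian} if $W(q)=W(q)^*$ a.e., and \emph{positive} if $W(q)$ is positive semi-definite a.e. Two positive functions have a nonnegative inner product.

\subsection{The transformed Hamiltonian}

As in \cite{M17,MT}, we remove the linear phonon coupling by the Lang--Firsov transformation \cite{LF},
\[
V=\exp\Big(i\sum_x\theta_x(q)n_x\Big),\qquad\theta(q)=\sqrt2\,\omega_0^{-1}gq\in\R^\Lambda .
\]
This unitary commutes with every $n_z$ and every spin operator. Hence it suffices to prove our theorems for $\widehat H=VHV^*+\omega_0^{-1}\bar g^2|\Lambda|$. Define Hermitian matrices on $\mathcal F$ by
\begin{gather*}
T(\theta)=\sum_{x,y}t_{xy}e^{i(\theta_x-\theta_y)}E_{xy},\qquad D_y=\sum_x(\Ue^{1/2})_{yx}\n_x,\\
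h(q)=-T(\theta(q))+\frac12\sum_{x,u}J_{xu}\m_x\m_u+\sum_yD_y^2 .
\end{gather*}
The function $h$ is smooth and bounded, and its last two terms are diagonal in the basis $\{e_X\}$.

\begin{Prop}\label{Form}
Let $L$ run through the family of matrices $\sqrt{|J_{xu}|/2}\,E_{xu}$, $\sqrt{|J_{xu}|/2}\,E_{ux}$ and $\sqrt2\,D_y$. Then
\begin{equation}\label{Hhat}
\widehat HW=\omega_0\Np W+hW+Wh-\Phi(W),\qquad\Phi(W)=\sum_LL^*WL .
\end{equation}
\end{Prop}

\begin{proof}
We compute on Schwartz functions, which are preserved by $V$ and form a core for both sides. Let $\alpha_y=\omega_0^{-1}\sum_xg_{xy}n_x$. The second line of \eqref{H} equals
\[
\omega_0\sum_y(b_y+\alpha_y)^*(b_y+\alpha_y)-\omega_0\sum_y\alpha_y^2 .
\]
We have $\omega_0\alpha_y=\bar g+\sum_xg_{xy}(n_x-1)$ by (C.5), and $\sum_x(n_x-1)=0$ on $\mathcal H$. As $g$ is symmetric, it follows that
\[
\omega_0\sum_y\alpha_y^2=\omega_0^{-1}\bar g^2|\Lambda|+\omega_0^{-1}\sum_{x,y}(g^2)_{xy}(n_x-1)(n_y-1).
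\]
Moreover, $V(b_y+\alpha_y)V^*=b_y$ and $Vc_{x\sigma}^*c_{y\sigma}V^*=e^{i(\theta_x-\theta_y)}c_{x\sigma}^*c_{y\sigma}$. Thus
\[
\widehat H=\omega_0\Np-\sum_{x,y,\sigma}t_{xy}e^{i(\theta_x-\theta_y)}c_{x\sigma}^*c_{y\sigma}+\sum_{x,u}J_{xu}\,\bs s_x\cdot\bs s_u+\sum_{x,y}(\Ue)_{xy}(n_x-1)(n_y-1).
\]
Now use \eqref{signs}, \eqref{dict1} and \eqref{dict2}. The hopping term sends $W$ to $-TW-WT$. Since $\m_u$ commutes with $W$,
\[
J_{xu}\,\bs s_x\cdot\bs s_u\,W=\tfrac12J_{xu}(\m_x\m_uW+W\m_x\m_u)-\tfrac12|J_{xu}|(E_{xu}WE_{ux}+E_{ux}WE_{xu}).
\]
The Coulomb term sends $W$ to $\sum_y[D_y,[D_y,W]]=\sum_y(D_y^2W+WD_y^2-2D_yWD_y)$. Adding these gives \eqref{Hhat}.
\end{proof}

\section{Uniqueness of the ground state}\label{Uni}

\subsection{The main result in Section \ref{Uni}}

Parts (i) and (ii) of Theorem \ref{Main} are contained in the following statement.

\begin{thm}\label{Half}
Under the hypotheses of Theorem \ref{Main}, the ground state space of $\widehat H$ is spanned by one positive function $W$, and $W(q)$ is positive definite on a dense open set. Furthermore, $\varepsilon_z\varepsilon_w\langle W,s_z^+s_w^-W\rangle>0$ for all $z,w$.
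\end{thm}

\subsection{Preliminaries}

By \eqref{Hhat}, $\widehat H$ is a bounded perturbation of $\omega_0\Np$. It therefore has compact resolvent and a lowest eigenvalue $\lambda$. Let $\mathcal G=\ker(\widehat H-\lambda)$. Each $W\in\mathcal G$ solves
\begin{equation}\label{PDE}
\frac{\omega_0}2\Delta W+\sum_LL^*WL=hW+Wh+\Big(\frac{\omega_0}2\big(|q|^2-|\Lambda|\big)-\lambda\Big)W .
\end{equation}
The coefficients are smooth, so repeated use of (F.2) shows that $W$ is smooth and that \eqref{PDE} holds at every point.

For Hermitian $W$, let $W_\pm(q)$ be the positive and negative parts of the matrix $W(q)$. Then $W_\pm\in\mathcal H$ are positive, $W=W_+-W_-$ and $W_+W_-=0$. The first lemma is the reflection positivity step of \cite{Lieb,FL}. We treat the phonon energy by the usual Beurling--Deny argument.

\begin{Lemma}\label{Parts}
If $W\in\mathcal G$ is Hermitian, then $W_\pm\in\mathcal G$.
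\end{Lemma}

\begin{proof}
Put $|W|=W_++W_-$, so that $|W|^2=W^2$. Let $A$ be $\Phi$ or $e^{-\beta\Np}$. In both cases $A$ maps positive functions to positive functions, and so
\[
\langle|W|,A|W|\rangle-\langle W,AW\rangle=2\langle W_+,AW_-\rangle+2\langle W_-,AW_+\rangle\ge0 .
\]
By the spectral theorem, the quadratic form of $\widehat H$ at a Hermitian $W$ is
\[
\omega_0\lim_{\beta\downarrow0}\frac{\|W\|^2-\langle W,e^{-\beta\Np}W\rangle}{\beta}+2\int\Tr(hW^2)\,dq-\langle W,\Phi(W)\rangle ,
\]
where the limit is finite exactly on the form domain. Hence $|W|$ has the same norm as $W$ and no larger energy. So $|W|\in\mathcal G$, and $W_\pm=\frac12(|W|\pm W)\in\mathcal G$.
\end{proof}

\begin{Lemma}\label{Trace}
A nonzero positive $W\in\mathcal G$ cannot vanish on a nonempty open set.
\end{Lemma}

\begin{proof}
Let $\tau(q)=\Tr W(q)$, which is nonnegative and not identically zero. Choose $C>0$ with $C+\lambda-2h(q)\ge1$ for all $q$. The trace of the eigenvalue equation gives
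\[
(\omega_0\Np+C)\tau=\Tr\big[(C+\lambda-2h)W\big]+\Tr\Phi(W)\ge\tau .
\]
By (F.1), it follows that $\tau\ge\int_0^\infty e^{-\beta C}e^{-\beta\omega_0\Np}\tau\,d\beta>0$ a.e.
\end{proof}

\subsection{The kernel of a positive ground state}

The next proposition is the heart of the proof. It is the only place where $\Lambda_0=\varnothing$ is used.

\begin{Prop}\label{Key}
If $W\in\mathcal G$ is nonzero and positive, then $W(q)$ is positive definite on a dense open set.
\end{Prop}

\begin{proof}
{\bf Step 1.} \emph{For every $q_0$, the space $K=\ker W(q_0)$ is invariant under each $L$, and it is spanned by the vectors $e_X$ that it contains.}

Let $\varphi\in K$. The function $q\mapsto\langle\varphi,W(q)\varphi\rangle$ is nonnegative and vanishes at $q_0$, so its Laplacian at $q_0$ is nonnegative. The expectation of \eqref{PDE} in $\varphi$ reads
\[
\frac{\omega_0}2\langle\varphi,\Delta W(q_0)\varphi\rangle+\sum_L\langle L\varphi,W(q_0)L\varphi\rangle=0 .
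\]
All terms are nonnegative, so all vanish, and $L\varphi\in K$.

Since $W(q_0)\in\mathcal M$, the space $K$ is also invariant under each $\n_u$. Given $x$, choose $u$ with $J_{xu}\ne0$. Then $K$ is invariant under $E_{xu}$ and $E_{ux}$, and hence under
\begin{equation}\label{comm}
\n_x=\n_u+[E_{xu},E_{ux}].
\end{equation}
So $K$ is invariant under all the projections $\prod_{z\in X}\n_z=|e_X\rangle\langle e_X|$, which proves the claim.

\smallskip
{\bf Step 2.} \emph{For every $X$, the closed set $Z_X=\{q\mid W(q)e_X=0\}$ has empty interior.}

Let $G$ be the graph on $\Xi$ whose edges are the pairs with $t_{xy}\ne0$ or $J_{xu}\ne0$. It is connected by (C.1) and (C.2). Suppose that $We_X=0$ on a nonempty open set $O$. On $O$ we have $\Delta We_X=0$, and $WLe_X=0$ by Step 1. Applying \eqref{PDE} to $e_X$ then gives $Whe_X=0$ on $O$.

Let $Y$ be obtained from $X$ by moving one particle to an empty site along an edge of $G$. For an exchange edge, $e_Y$ is a multiple of some $Le_X$. For a hopping edge $\{x,y\}$, the coefficient of $e_Y$ in $h(q)e_X\in\ker W(q)$ has modulus $|t_{xy}|\neq0$, and Step 1 applies. In both cases $We_Y=0$ on $O$.

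The transpositions along the edges of a connected graph generate all permutations of its vertices. Hence such moves lead from $X$ to every subset of size $N/2$, and $W=0$ on $O$. This contradicts Lemma \ref{Trace}.

\smallskip
By Step 1, $W(q)$ is invertible outside the finite union $\bigcup_XZ_X$. By Step 2, this union is closed and nowhere dense.
\end{proof}

\subsection{Proof of Theorem \ref{Half}}

By \eqref{Hhat}, $\mathcal G$ is invariant under $W\mapsto W^*$, so it is spanned by its Hermitian elements. These form a real inner product space. Let $W\ne0$ be one of them. By Lemma \ref{Parts}, $W_\pm$ lie in $\mathcal G$, and in particular they are continuous. If $W_+\ne0$, then $W_+W_-=0$ and Proposition \ref{Key} force $W_-=0$. Thus one of $\pm W$ is positive, and it is positive definite on a dense open set. Two such functions are never orthogonal, so $\dim\mathcal G=1$.

Let $W$ be the positive ground state. As in \cite{SQT}, the signs of the correlations now follow from \eqref{dict2}:
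\[
\varepsilon_z\varepsilon_w\langle W,s_z^+s_w^-W\rangle=\int\Tr(WE_{zw}WE_{zw}^*)\,dq=\int\big\|W^{1/2}E_{zw}W^{1/2}\big\|_{\rm HS}^2\,dq .
\]
Since $0<N/2<N$, the matrix $E_{zw}$ is nonzero on $\mathcal F$. The integrand is therefore strictly positive wherever $W(q)$ is invertible. \qed

\section{Total spin of the ground state}\label{Spin}

\subsection{The main result in Section \ref{Spin}}

Put $S=\frac12|\sum_z\varepsilon_z|$, which is an integer because $N$ is even. To identify the spin of the ground state, one positive vector of known spin is enough.

\begin{Prop}\label{Trial}
There is a nonzero positive semi-definite matrix $\chi\in\mathcal M$ with total spin $S$.
\end{Prop}

\begin{proof}
Form as many disjoint pairs $(z_j,w_j)$ with $\varepsilon_{z_j}=1$ and $\varepsilon_{w_j}=-1$ as possible. There are $N/2-S$ pairs, and $\varepsilon$ is constant on the set $R$ of the $2S$ remaining sites. The operators $\pi_z=\varepsilon_zs_z^+=c_{z\up}^*d_z^*$ commute, and $\pi_z^2=0$. Set
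\[
\chi=\Big(\sum_{z\in R}\pi_z\Big)^{S}\prod_j(\pi_{z_j}+\pi_{w_j})\,|{\Downarrow}\rangle ,
\]
where the first factor is $1$ if $S=0$. Every site is singly occupied in $\chi$. The factor $\pi_{z_j}+\pi_{w_j}=s_{z_j}^+-s_{w_j}^+$ puts the $j$-th pair into a singlet. The spins in $R$ are parallel in $|{\Downarrow}\rangle$, so together they have spin $S$, and $\sum_{z\in R}\pi_z=\pm\sum_{z\in R}s_z^+$ does not change this value. Hence $\bs S_{\rm tot}^2\chi=S(S+1)\chi$.

Expanding the product, we see that $\chi$ is $S!$ times a nonempty sum of vectors $\prod_{z\in X}\pi_z|{\Downarrow}\rangle$ with $|X|=k=N/2$. By \eqref{iden}, such a vector is the matrix $(-1)^{k(k-1)/2}|e_X\rangle\langle e_X|\in\mathcal M$. The sign does not depend on $X$, so one of $\pm\chi$ has the required properties.
\end{proof}

\subsection{Proof of (iii) of Theorem \ref{Main}}

The operator $\bs S_{\rm tot}^2$ commutes with $\widehat H$, so the ground state $W$ of Theorem \ref{Half} is one of its eigenvectors. With $\eta(q)=e^{-|q|^2/2}$ and $\chi$ as in Proposition \ref{Trial},
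\[
\langle\chi\otimes\eta,W\rangle=\int\eta(q)\Tr\big(\chi W(q)\big)\,dq>0 .
\]
Eigenvectors of $\bs S_{\rm tot}^2$ with different eigenvalues are orthogonal, so $W$ has total spin $S$. Theorem \ref{Main} is now proved. \qed

\section{Discussion}\label{Disc}

The change of variables in Section \ref{Rep} is that of \cite{MT}; the simplification lies in what follows it. In \cite{MT}, the semigroup is shown to improve positivity. This requires lower bounds on hopping amplitudes whose phases fluctuate along Brownian paths. We neither prove nor need that property. In Proposition \ref{Key} the phases are evaluated at a fixed $q$, where only $|t_{xy}|\ne0$ matters. The Trotter and Duhamel expansions, the product integrals and the Feynman--Kac estimates all disappear. The identity \eqref{comm} takes the place of the operator inequality in \cite[Subsection 3.5]{MT}. Proposition \ref{Trial} replaces the auxiliary Hamiltonians, the appeal to Lieb's theorem and the separate treatment of the two signs of $J$.

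Several ingredients have earlier sources. Proving uniqueness through the invariance of a kernel is Lieb's idea \cite{Lieb}. Freericks and Lieb \cite{FL} combined it with elliptic regularity, and they control the kernel by differentiating spectral projections, a step that Theorem \ref{Main} does not require. That exchange can do the work of the repulsion goes back to \cite{Ts}. The second derivative test on a null vector is familiar from maximum principles for tensors \cite{Ham}. The positivity of $\chi$ is the well-known fact that singlets joining opposite sublattices obey Marshall's sign rule \cite{Mar}. Lieb and Schupp \cite{LS} used the overlap with a product of singlets to find the spin of reflection symmetric spin systems.

\appendix
\section{Proof of Theorem \ref{Ext}}\label{App}

\subsubsection*{Proof of (a)}
Only Proposition \ref{Key} needs a new proof. Suppose that a nonzero positive $W\in\mathcal G$ is singular throughout a nonempty open set. Around a point of this set where the rank is largest, there is an open ball $O$ on which the rank is constant. The orthogonal projection $P(q)\ne0$ onto $\ker W(q)$ is smooth on $O$.

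We differentiate $P$ as in \cite{FL}. From $WP=PW=0$ we get $P(\partial_y^2W)P=2(\partial_yP)W(\partial_yP)$. Multiplying \eqref{PDE} by $P$ on both sides gives
\[
\omega_0\sum_y(\partial_yP)W(\partial_yP)+\sum_LPL^*WLP=0 .
\]
Each term is positive semi-definite, so $WLP=0$ and $W\partial_yP=0$. The latter means $\partial_yP=P\,\partial_yP$, and its adjoint is $\partial_yP=(\partial_yP)P$. Hence $\partial_yP=\partial_y(P^2)=2\partial_yP$, and $P$ is constant on $O$. Now \eqref{PDE} gives $WhP=0$ on $O$.

Let $\mathfrak A$ be the algebra of matrices that leave $K=\ran P$ invariant. It contains each $L$, each $\n_u$, and $h(q)$ for $q\in O$. By \eqref{comm}, it contains $\n_x$ for $x\notin\Lambda_0$. It therefore contains $T(\theta(q))$ for $q\in O$, and $\n(\xi)=\sum_x\xi_x\n_x$ for all $\xi$ in the real subspace $\mathcal V=\ran\Ue^{1/2}+\R^{\Lambda\setminus\Lambda_0}$. Consequently,
\[
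T(\theta(q)+\xi)=e^{i\n(\xi)}\,T(\theta(q))\,e^{-i\n(\xi)}\in\mathfrak A\qquad(q\in O,\ \xi\in\mathcal V).
\]
A real vector orthogonal to $\ran g+\mathcal V$ is supported in $\Lambda_0$ and is annihilated by $U=\Ue+\omega_0^{-1}g^2$. By hypothesis it is zero. So the points $\theta(q)+\xi$ fill a nonempty open subset of $\R^\Lambda$. On such a set the exponentials $e^{i(\theta_x-\theta_y)}$, $x\ne y$, are linearly independent. It follows that $E_{xy}\in\mathfrak A$ whenever $t_{xy}\ne0$.

Thus $\mathfrak A$ contains $E_{zw}$ and $\n_z-\n_w=[E_{zw},E_{wz}]$ for every edge $\{z,w\}$ of $G$. Since $G$ is connected and $\sum_z\n_z=N/2$, it contains every $\n_z$. As in Proposition \ref{Key}, $K$ contains some $e_X$, and then all of them. So $W=0$ on $O$, contrary to Lemma \ref{Trace}. \qed

\subsubsection*{Proof of (b)}
For $\delta>0$, part (a) applies to $H+\delta\sum_x(n_x-1)^2$. Let $\psi_\delta$ be its normalized ground state. Then $\langle\psi_\delta,H\psi_\delta\rangle\le\inf\operatorname{spec}H+\delta|\Lambda|$. The lowest eigenvalue of $H$ is isolated and has finite multiplicity, so $\psi_\delta$ converges to a ground state of $H$ along some sequence $\delta\downarrow0$. The operators $\bs S_{\rm tot}^2$ and $s_z^+s_w^-$ are bounded, so the value of the spin and the weak inequalities pass to the limit. \qed

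\end{document}
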